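\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mD}{\mathcal{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sn}{\operatorname{sn}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{define}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{\bf On the incompleteness of eigenfunctions\\
of the one-dimensional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

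\begin{abstract}
\noindent
The Dirichlet eigenfunctions of the $p$-Laplacian in a bounded interval are known to form a Riesz basis when $p$ exceeds a threshold slightly larger than~$1$. Whether they do so for every $p>1$ is a question that goes back to 2006. We answer it in the negative. For all $p$ sufficiently close to~$1$ the eigenfunctions are not even complete: infinitely many linearly independent continuous functions are orthogonal to all of them. We express the transformation which takes the sine basis to the eigenfunctions through the Green's function of the linear Dirichlet Laplacian, and we construct vectors in the kernel of its adjoint from multiplicative arithmetic functions. The argument applies to the dilates of any concave profile with a thin boundary layer. In particular, it covers Neumann conditions, the $(p,q)$-Laplacian and Jacobi elliptic functions.
\bigskip\\
\noindent
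{\bf Mathematics Subject Classification (2020)}:\\
Primary: 34L10, 34L30, 42C30. Secondary: 11M41, 30B50, 46B15.
\end{abstract}

%----------------------%
\section{Introduction}
%----------------------%

Consider the eigenvalue problem for the $p$-Laplacian in the unit interval,
\begin{equation}\label{problem}
  -\big(|\psi'|^{p-2}\psi'\big)' = \lambda\,|\psi|^{p-2}\psi ,
  \qquad \psi(0)=\psi(1)=0,
\end{equation}
where $1<p<\infty$. Up to constant multiples, its eigenfunctions are the dilates
\begin{equation}\label{eigenfunctions}
  \psi_n(x)=\sin_p(n\pi_p x), \qquad n\in\N=\{1,2,\dots\},
\end{equation}
of a single periodic function, the $p$-sine. For $p=2$ they form an orthogonal basis of $L^2(0,1)$. For other values of~$p$ the problem is nonlinear and there is no spectral theorem. The subject of this paper is the question whether the functions \eqref{eigenfunctions} nevertheless form a basis for every $p>1$.

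The question originates in the work of Binding, Boulton, \v Cepi\v cka, Dr\'abek and Girg \cite{BBCDG}. They stated that for $p\geq 12/11$ the eigenfunctions form a Riesz basis of $L^2(0,1)$ and a Schauder basis of $L^r(0,1)$, $1<r<\infty$, and left the remaining exponents open. Bushell and Edmunds \cite{BE} repaired a gap in the proof at the price of a larger threshold; see also the monograph \cite{LE}. Edmunds, Gurka and Lang \cite{EGL} extended the result to the $(p,q)$-Laplacian. Boulton and Lord \cite{BL} and then Boulton and Melkonian \cite{BM} lowered the threshold for the Riesz basis property to approximately $1.04$. All these results are affirmative. To the best of our knowledge, no exponent $p>1$ was known for which the basis property fails.

The limiting case does not decide the matter. As $p\to1$, the $p$-sine tends to the square wave. The dilates of the square wave are not a Riesz basis, but they are complete in $L^2(0,1)$ \cite{Wintner,HLS}.

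We show that the threshold cannot be lowered to~$1$, and that much more than the basis property is lost. \emph{There is $p_0>1$ such that, for every $p\in(1,p_0)$, the closed linear span of the eigenfunctions \eqref{eigenfunctions} has infinite codimension in each space $L^r(0,1)$ and contains none of the functions $\sin(m\pi x)$, $m\in\N$.} This is a special case of a theorem on the dilates of concave functions. Our proof does not give a numerical value of~$p_0$.

Our argument resembles in part the scheme by which Krej\v ci\v r\'ik, Siegl and \v Zelezn\'y \cite{KSZ} analysed Sturm--Liouville operators with complex Robin conditions. They assemble the eigenfunctions into one transformation relative to a trigonometric basis. Then, developing an idea of \cite{K08}, they read the spectral theorem in the reverse direction to express this transformation through the Green's functions of the Dirichlet and Neumann Laplacians. In their setting the outcome is the identity plus a Hilbert--Schmidt operator. For \eqref{problem} the corresponding transformation is the one already used in \cite{BBCDG}, and it is not a compact perturbation of a multiple of the identity unless $p=2$. The representation through the Dirichlet Green's function is still available, however. It gives a closed formula for eigenvalues of the adjoint transformation, precise enough to show that one of them is zero.

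Two other ingredients come from earlier work. The relation between systems of dilates and multiplicative functions goes back to Wintner \cite{Wintner} and Beurling, and was developed by Hedenmalm, Lindqvist and Seip \cite{HLS}. The multiplicative functions that we use, whose values at the primes depend periodically on the logarithm of the prime, are adapted from Montgomery's construction of zeros of the partial sums of the Riemann zeta function \cite{Montgomery}. The competition of two terms in Proposition~\ref{prop.asymptotics} below is his mechanism. We prove the version that we need in full, since it has to be uniform over a class of profiles.

Section~\ref{sec.prel} introduces the eigenfunctions, the transformation and the classical facts to be used. The incompleteness theorem for concave profiles is proved in Section~\ref{sec.general}. In Section~\ref{sec.cases} we apply it to \eqref{problem} and to related nonlinear problems. Section~\ref{sec.pert} shows that the result survives small perturbations of the profile, and Section~\ref{sec.end} lists what remains open.

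%----------------------%
\section{Preliminaries}\label{sec.prel}
%----------------------%

Throughout the paper $\ell$ denotes a prime number. Complex powers and logarithms of numbers outside $(-\infty,0]$ are the principal ones, unless stated otherwise.

\subsection{Definition of the eigenfunctions}

For $p,q>1$ put
\begin{equation}\label{Fpq}
  F_{p,q}(y):=\int_0^y\frac{\dd t}{(1-t^q)^{1/p}}\,,\quad 0\leq y\leq 1,
  \qquad \pi_{p,q}:=2F_{p,q}(1).
\end{equation}
The function $\sin_{p,q}$ is the inverse of $F_{p,q}$ on $[0,\pi_{p,q}/2]$, extended to~$\R$ so as to be odd and symmetric about $\pi_{p,q}/2$. We write $\sin_p:=\sin_{p,p}$ and $\pi_p:=\pi_{p,p}$. The real eigenfunctions of
\begin{equation}\label{problem.pq}
  -\big(|\psi'|^{p-2}\psi'\big)'=\lambda\,|\psi|^{q-2}\psi
  \qquad\text{in } (0,1)
\end{equation}
are known explicitly \cite{DM,LE}. Under Dirichlet conditions they are the multiples of $\sin_{p,q}(n\pi_{p,q}x)$, $n\in\N$. Under Neumann conditions they are the constants and the multiples of $\sin_{p,q}(\pi_{p,q}(nx+\frac12))$, $n\in\N$.

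Only a few features of these functions will matter.

\begin{define}[Profile]
A \emph{profile} is a continuous odd function $f:\R\to\R$ which satisfies $f(1-x)=f(x)$ and $f(\frac12)=1$, is concave on $[0,1]$, and has a finite \emph{slope} $A:=f'(0+)$. Its \emph{relative width} is
\[
  W(f):=A\int_0^{1/2}\big(1-f(x)\big)\,\dd x .
\]
\end{define}

A profile with a large slope and a bounded relative width rises from $0$ to almost~$1$ within a boundary layer of thickness comparable to $1/A$.

\subsection{The Dirichlet Green's function}

The Dirichlet Laplacian $-\Delta_D$ in $L^2(0,1)$ has the orthonormal eigenfunctions $e_n(x):=\sqrt2\sin(n\pi x)$. By the spectral theorem, the kernel of its inverse is
\[
  \mathcal G(x,y)=\min\{x,y\}\big(1-\max\{x,y\}\big)
  =\sum_{n=1}^\infty\frac{e_n(x)\,e_n(y)}{(n\pi)^2}\,.
\]
Hence, for $0\leq x\leq1$ and $0<y\leq\frac12$,
\begin{equation}\label{green}
  \min\{x,y,1-x\}=\mathcal G(x,y)+\mathcal G(x,1-y)
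  =\frac{4}{\pi^2}\sum_{j\text{ odd}}\frac{\sin(j\pi y)\sin(j\pi x)}{j^2}\,.
\end{equation}
The next lemma is the identity $f=(-\Delta_D)^{-1}(-f'')$ written in these terms.

\begin{lemma}\label{lem.green}
For every profile $f$ there is a positive measure $\mu$ on $(0,\frac12]$ such that
\begin{equation}\label{coefficients}
  f(x)=\sum_{j\text{ odd}}a_j\sin(j\pi x),
  \qquad
  a_j=\frac{4}{\pi^2j^2}\int\sin(j\pi y)\,\dd\mu(y),
\end{equation}
and
\begin{equation}\label{moments}
  \int\dd\mu=A,\qquad \int y\,\dd\mu(y)=1,\qquad
  \int y^2\,\dd\mu(y)=\frac{2W(f)}{A}\,.
\end{equation}
In particular, $|a_j|\leq 4A/(\pi j)^2$.
\end{lemma}

\begin{proof}
The right derivative of $f$ is non-negative, non-increasing and right-continuous on $[0,\frac12)$. Define $\mu$ by $\mu((x,\frac12])=f'(x+)$ for $0\leq x<\frac12$. Its total mass is~$A$. By integration and symmetry,
\[
  f(x)=\int\min\{x,y,1-x\}\,\dd\mu(y),\qquad 0\leq x\leq1 .
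\]
Inserting \eqref{green} gives \eqref{coefficients} on $[0,1]$, and then on~$\R$ by the symmetries of~$f$. The choice $x=\frac12$ gives the second identity in \eqref{moments}. The third one follows by integrating $1-f(x)=\int\max\{y-x,0\}\,\dd\mu(y)$ over $0<x<\frac12$.
\end{proof}

\subsection{Concept of the transformation operator}

Let $f=\sum_{j\text{ odd}}a_j\sin(j\pi\,\cdot)$ with $\sum|a_j|<\infty$, and put $f_n(x):=f(nx)$. The transformation taking the sines to these dilates is
\begin{equation}\label{T.def}
  T:=\sqrt2\,\sum_{n=1}^\infty f_n\langle e_n,\cdot\rangle
  =\sum_{j\text{ odd}}a_jD_j ,
\end{equation}
where $D_j$ is the isometry of $L^2(0,1)$ determined by $D_je_n=e_{jn}$. It is the counterpart of the operator $\Omega^{-1}$ in \cite{KSZ}. The system $\{f_n\}$ is a Riesz basis precisely when $T$ is boundedly invertible, and it is complete precisely when $T^*$ is injective. Note that $\|(T-c)e_n\|$ does not depend on~$n$. Thus $T-c$ is compact for some $c\in\C$ only if $f$ is a multiple of~$e_1$.

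\begin{define}[Character]
A \emph{character} is a function $\chi:\N\to\C$ with $\chi(1)=1$, $\chi(mn)=\chi(m)\chi(n)$ for all $m,n$, and $|\chi|\leq1$. It is \emph{finite} if $|\chi(\ell)|<1$ for all primes and $\chi(\ell)=0$ for all but finitely many of them. For any character we set
\[
  \Lambda_f(\chi):=\sum_{j\text{ odd}}a_j\,\chi(j).
\]
\end{define}

A character is determined by its values at the primes, which can be chosen freely in the closed unit disc. For a finite character,
\[
  \sum_{n=1}^\infty|\chi(n)|=\prod_\ell\big(1-|\chi(\ell)|\big)^{-1}<\infty ,
\]
so that $g_\chi(x):=\sum_{n}\chi(n)\sin(n\pi x)$ is continuous. Termwise integration yields
\begin{equation}\label{pairing}
  \int_0^1g_\chi(x)f_n(x)\,\dd x=\frac12\sum_{j\text{ odd}}a_j\,\chi(jn)
  =\frac12\,\chi(n)\,\Lambda_f(\chi).
\end{equation}
For real $f$ this says that $T^*g_\chi=\Lambda_f(\chi)\,g_\chi$; compare \cite{HLS}. Our task is therefore to find a finite character with $\Lambda_f(\chi)=0$.

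\subsection{Classical facts on special functions}

We use the following standard results. For (i) and (ii) see \cite[Ch.~6, in particular Thm.~6.7]{MV}. The formulae in (iii) and (iv) are classical integrals for the Gamma function, and the bound in (iii) follows from Stirling's formula.

\begin{proposition}[Known facts]\label{prop.known}
\leavevmode
\begin{enumerate}
\item[\emph{(i)}]
The Riesz-independent function $\zeta$, the Riemann zeta function, has no zeros with real part at least~$1$. Hence there is a function $Z$, holomorphic in a neighbourhood of the closed half-plane $\Re s\geq0$, such that
\[
  \log\zeta(1+s):=-\sum_\ell\log(1-\ell^{-1-s})=Z(s)-\log s,\qquad \Re s>0 .
\]
\item[\emph{(ii)}]
For $\Re s>0$ and $|\Im s|\geq1$,
\[
  |\log\zeta(1+s)|\leq\log\log(|\Im s|+4)+C,\qquad
  \left|\frac{\zeta'(1+s)}{\zeta(1+s)}\right|\leq C\log(|\Im s|+4).
\]
\item[\emph{(iii)}]
For $0<\Re s<1$,
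\[
  \int_0^\infty\frac{\sin t}{t}\,t^{s-1}\,\dd t
  =K(s):=\frac{\Gamma(s)\cos(\pi s/2)}{1-s}\,.
\]
The function $sK(s)$ is holomorphic and has no zeros in $|\Re s|<1$. Moreover, $|K(s)|\leq C|\Im s|^{-5/4}$ for $|\Re s|\leq\frac14$ and $|\Im s|\geq1$.
\item[\emph{(iv)}]
For $\sigma>0$, $L>0$ and $\Re\nu>0$,
\[
  \frac{1}{2\pi\ii}\int_{\Re s=\sigma}s^{-\nu-1}e^{Ls}\,\dd s
  =\frac{L^\nu}{\Gamma(\nu+1)}\,.
\]
\end{enumerate}
\end{proposition}

%----------------------%
\section{General results}\label{sec.general}
%----------------------%

The main result of this section is the following.

\begin{theorem}\label{thm.main}
For every $M>0$ there is a number $A_0(M)$ with the following property. Let $f$ be a profile with $W(f)\leq M$ and slope $A\geq A_0(M)$, and let $m\in\N$. Then there is a finite character $\chi$ such that $\Lambda_f(\chi)=0$ and $\chi(m)\neq0$.
\end{theorem}

Until the end of its proof, $M$ is fixed and $f$ is a profile with $W(f)\leq M$. All constants, including those implied by the symbol~$\mO$, depend only on~$M$. We abbreviate
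\[
  X:=A/\pi,\qquad L:=\log X .
\]
We first turn the Green's function representation into a closed formula for $\Lambda_f$. The profile enters it only through $X$ and one bounded holomorphic function.

\begin{lemma}\label{lem.closed}
With $\mu$ from Lemma~\ref{lem.green}, the function
\[
  \Phi(s):=\int(Ay)^{-s}\,y\,\dd\mu(y)
\]
is holomorphic in the strip $|\Re s|<1$, where $|\Phi|\leq2M+1$, and $\Phi(0)=1$. For every character $\chi$ and every $\sigma\in(0,\frac14]$,
\begin{equation}\label{closed}
  \Lambda_f(\chi)=\frac4\pi\cdot\frac1{2\pi\ii}
  \int_{\Re s=\sigma}K(s)\,\Phi(s)\,
  \bigg(\sum_{j\text{ odd}}\frac{\chi(j)}{j^{1+s}}\bigg)X^s\,\dd s .
\end{equation}
\end{lemma}

\begin{proof}
In the strip, $|(Ay)^{-s}|\leq Ay+(Ay)^{-1}$. The claims about $\Phi$ thus follow from \eqref{moments}. By Proposition~\ref{prop.known}(iii), $K$ is integrable on the line $\Re s=\sigma$, so Mellin inversion gives
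\[
  \frac{\sin(j\pi y)}{j\pi y}
  =\frac1{2\pi\ii}\int_{\Re s=\sigma}K(s)\,j^{-s}\,(Ay)^{-s}X^s\,\dd s .
\]
According to \eqref{coefficients}, $a_j$ is $4/(\pi j)$ times the integral of the left-hand side with respect to $y\,\dd\mu(y)$. It remains to multiply by $\chi(j)$ and sum over odd~$j$. All the sums and integrals converge absolutely.
\end{proof}

Next we choose the characters. Fix a number $\tau$, depending only on~$M$, such that
\begin{equation}\label{tau}
  0<\tau\leq\frac{1}{4M+4}\,,\qquad
  \tau\log\ell\notin2\pi\Z\quad\text{for all primes }\ell .
\end{equation}
The second condition excludes only countably many values. The Schwarz lemma, applied to $\Phi-1$ in the unit disc, shows that
\begin{equation}\label{Phi.lower}
  |\Phi(\ii\tau)-1|\leq\tfrac12 .
\end{equation}
Consider the trigonometric polynomial
\[
  B(\theta):=\sum_{k=-1}^{2}\beta_ke^{\ii k\theta},\qquad
  (\beta_{-1},\beta_0,\beta_1,\beta_2):=\big(-\tfrac16,\,-1,\,1,\,\tfrac16\big).
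\]
With $u:=\sin(\theta/2)$ we have
\[
  B(\theta)=2\ii e^{\ii\theta/2}\Big(\sin\frac\theta2+\frac16\sin\frac{3\theta}2\Big)
  =2\ii e^{\ii\theta/2}\Big(\frac32u-\frac23u^3\Big).
\]
Consequently, $|B(\theta)|\leq\sqrt3$ for all real~$\theta$, and $B(\theta)=0$ only if $\theta\in2\pi\Z$.

For $\kappa$ in the disc $\mD:=\{\kappa\in\C:|\kappa-\frac12|<\frac1{20}\}$, define the character $\chi_\kappa$ by
\begin{equation}\label{chi.def}
  \chi_\kappa(2):=\tfrac12,\qquad
  \chi_\kappa(\ell):=\kappa\,B(\tau\log\ell)\quad\text{for odd primes }\ell .
\end{equation}
Since $\frac{11}{20}\sqrt3<1$, we get from \eqref{tau} that
\begin{equation}\label{chi.size}
  0<|\chi_\kappa(\ell)|<1\qquad\text{for all primes }\ell .
\end{equation}
Each $\chi_\kappa(j)$ is a polynomial in~$\kappa$ and $\sum|a_j|<\infty$, so $\Lambda_f(\chi_\kappa)$ is holomorphic in~$\mD$.

\begin{proposition}\label{prop.asymptotics}
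There are holomorphic functions $P,Q$ without zeros in~$\mD$, depending only on~$M$, such that
\begin{equation}\label{asymptotics}
  \Lambda_f(\chi_\kappa)
  =P(\kappa)\,L^{-\kappa}
  +Q(\kappa)\,\Phi(\ii\tau)\,X^{\ii\tau}L^{\kappa-1}
  +\mO\big(L^{-9/10}\big)
\end{equation}
for all $\kappa\in\mD$, provided that $L\geq8$.
\end{proposition}

\begin{proof}
Put $s_k:=\ii k\tau$ for $k=-1,0,1,2$, and let
\[
  E_\kappa(s):=\sum_{j\text{ odd}}\frac{\chi_\kappa(j)}{j^{1+s}}
  =\prod_{\ell\neq2}\big(1-\chi_\kappa(\ell)\,\ell^{-1-s}\big)^{-1},
  \qquad\Re s>0 .
\]
By \eqref{chi.def}, $\chi_\kappa(\ell)=\kappa\sum_k\beta_k\ell^{s_k}$ for odd~$\ell$. For such $\ell$ the terms of first order cancel in
\[
  -\log\big(1-\chi_\kappa(\ell)\,\ell^{-1-s}\big)
  +\kappa\sum_k\beta_k\log\big(1-\ell^{-1-s+s_k}\big),
\]
so this expression is $\mO(\ell^{-3/2})$ for $\Re s>-\frac14$. Summing over the odd primes and adding the Euler factors of $\zeta$ at $\ell=2$, we obtain
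\begin{equation}\label{euler}
  E_\kappa(s)=\exp\Big(U_\kappa(s)+\kappa\sum_k\beta_k\log\zeta(1+s-s_k)\Big),
  \qquad \Re s>0 .
\end{equation}
Here $U_\kappa(s)$ is bounded and holomorphic in both variables for $\kappa\in\mD$ and $\Re s>-\frac14$.

We now study $H:=K\,\Phi\,E_\kappa$ in the strip $0<\Re s\leq\frac18$, writing $t:=\Im s$.

Let first $|t|\geq2$. Then $|\Im(s-s_k)|\geq1$ for all~$k$, and \eqref{euler} together with Proposition~\ref{prop.known}(ii) shows that $E_\kappa$ and $E_\kappa'$ are $\mO(\log^3(|t|+4))$. By Proposition~\ref{prop.known}(iii), Lemma~\ref{lem.closed} and Cauchy's estimate, $K\Phi$ and $(K\Phi)'$ are $\mO(|t|^{-5/4})$. Therefore
\begin{equation}\label{H.far}
  |H(s)|+|H'(s)|=\mO\big(|t|^{-9/8}\big),\qquad|t|\geq2 .
\end{equation}

Let now $|t|\leq2$. By \eqref{euler} and Proposition~\ref{prop.known}(i),
\begin{equation}\label{H.near}
  H(s)=\Phi(s)\,V_\kappa(s)\prod_{k=-1}^2(s-s_k)^{-\nu_k},
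\end{equation}
where
\begin{gather*}
  \nu_{-1}:=-\frac\kappa6,\qquad \nu_0:=1-\kappa,\qquad
  \nu_1:=\kappa,\qquad \nu_2:=\frac\kappa6\,,\\
  V_\kappa(s):=sK(s)\exp\Big(U_\kappa(s)+\kappa\sum_k\beta_kZ(s-s_k)\Big).
\end{gather*}
The function $V_\kappa$ is holomorphic, uniformly bounded and free of zeros in a fixed neighbourhood of the rectangle $0\leq\Re s\leq\frac18$, $|t|\leq2$. Hence, near each point $s_k$ we have $H(s)=(s-s_k)^{-\nu_k}h_k(s)$, where $h_k$ is holomorphic and uniformly bounded in a fixed disc centred at~$s_k$. Its value at the centre is
\[
  c_k:=h_k(s_k)=\Phi(s_k)\,b_k(\kappa),\qquad
  b_k(\kappa):=V_\kappa(s_k)\prod_{l\neq k}(s_k-s_l)^{-\nu_l}.
\]
The functions $b_k$ are bounded, holomorphic and non-vanishing in~$\mD$, and they do not depend on~$f$.

We subtract the leading singularities from the derivative of $H$ and set
\[
  R(s):=H'(s)+\sum_{k=0}^2\nu_k\,c_k\,(s-s_k)^{-\nu_k-1}.
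\]
For $\kappa\in\mD$ we have $\frac3{40}\leq\Re\nu_k\leq\frac{11}{20}$ if $k=0,1,2$, and $\Re\nu_{-1}\leq-\frac3{40}$. This gives the following bounds in the strip.
\begin{itemize}
\item Near $s_0,s_1,s_2$ we have $R(s)=\mO(|s-s_k|^{-11/20})$.
\item Near $s_{-1}$ we have $R(s)=\mO(|s-s_{-1}|^{-37/40})$.
\item In the rest of the region $|t|\leq2$, $R$ is bounded by \eqref{H.near}.
\item For $|t|\geq2$ we have $R(s)=\mO(|t|^{-43/40})$ by \eqref{H.far}.
\end{itemize}
Therefore
\begin{equation}\label{R.int}
  \sup_{0<\sigma\leq1/8}\ \int_\R|R(\sigma+\ii t)|\,\dd t=\mO(1).
\end{equation}

Take $\sigma=1/L$ in \eqref{closed}, so that $|X^s|=e$ on the line of integration. We integrate by parts, which produces no boundary terms because of \eqref{H.far}. Then we apply Proposition~\ref{prop.known}(iv) to the three subtracted terms and \eqref{R.int} to the remainder:
\[
  \frac\pi4\,\Lambda_f(\chi_\kappa)
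  =-\frac1L\cdot\frac1{2\pi\ii}\int_{\Re s=1/L}H'(s)X^s\,\dd s
  =\sum_{k=0}^2\frac{c_k}{\Gamma(\nu_k)}\,X^{s_k}L^{\nu_k-1}+\mO(L^{-1}).
\]
The term with $k=2$ is $\mO(L^{-9/10})$, since $\Re\nu_2<\frac1{10}$. As $\Phi(0)=1$, we arrive at \eqref{asymptotics} with
\[
  P(\kappa):=\frac{4\,b_0(\kappa)}{\pi\,\Gamma(1-\kappa)}\,,\qquad
  Q(\kappa):=\frac{4\,b_1(\kappa)}{\pi\,\Gamma(\kappa)}\,.\qedhere
\]
\end{proof}

\begin{remark}
The two main terms of \eqref{asymptotics} are of the same size at $\kappa=1/(\beta_1-\beta_0)=\frac12$. This value gives a character of modulus less than one at the primes because $\max|B|=\sqrt3<\beta_1-\beta_0$. The harmonics with $k=-1$ and $k=2$ were added to $B$ only to achieve this strict inequality.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $\omega:=\Phi(\ii\tau)X^{\ii\tau}$. By \eqref{Phi.lower}, $\frac12\leq|\omega|\leq\frac32$. Choose $z_0\in\C$ with
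\[
  e^{z_0}=-\frac{P(\frac12)}{Q(\frac12)\,\omega}\,,\qquad|\Im z_0|\leq\pi .
\]
Then $z_0=\mO(1)$. If $L$ is large enough in terms of~$M$, the point
\[
  \kappa(z):=\frac12+\frac{z_0+z}{2\log L}
\]
belongs to $\mD$ for all $|z|\leq1$. We have
\[
  L^{-\kappa(z)}=L^{-1/2}e^{-(z_0+z)/2},\qquad
  L^{\kappa(z)-1}=L^{-1/2}e^{(z_0+z)/2}.
\]
Replacing $P(\kappa(z))$ and $Q(\kappa(z))$ in \eqref{asymptotics} by their values at~$\frac12$, we get
\[
  L^{1/2}\Lambda_f(\chi_{\kappa(z)})
  =-2P(\tfrac12)\,e^{-z_0/2}\sinh\frac z2+\mO\Big(\frac1{\log L}\Big),
  \qquad|z|\leq1 .
\]
The first term on the right has exactly one zero in the unit disc. On the unit circle its modulus is at least $2\eta$, for some $\eta>0$ depending only on~$M$. Choose $A_0(M)$ so large that, for $A\geq A_0(M)$, all of the above applies and the error term is less than~$\eta$. Then
\begin{equation}\label{circle}
  |\Lambda_f(\chi_{\kappa(z)})|>\eta\,L^{-1/2}\qquad\text{for }|z|=1,
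\end{equation}
and by Rouch\'e's theorem $z\mapsto\Lambda_f(\chi_{\kappa(z)})$ has exactly one zero in $|z|<1$.

It remains to make the character finite. Let $\chi_\kappa^N$ be the character which agrees with $\chi_\kappa$ at the primes $\ell\leq N$ and vanishes at all larger primes. It is finite by \eqref{chi.size}, the function $\Lambda_f(\chi^N_\kappa)$ is holomorphic in~$\kappa$, and
\[
  |\Lambda_f(\chi^N_\kappa)-\Lambda_f(\chi_\kappa)|\leq\sum_{j>N}|a_j| .
\]
Choose $N\geq m$ so large that the right-hand side is less than $\eta L^{-1/2}$. By \eqref{circle} and Rouch\'e's theorem again, there is a point $z$ in the unit disc such that $\chi:=\chi^N_{\kappa(z)}$ satisfies $\Lambda_f(\chi)=0$. Finally, $\chi(m)\neq0$ by \eqref{chi.size}, because $N\geq m$.
\end{proof}

\begin{corollary}\label{cor.main}
Let $f$ be a profile with $W(f)\leq M$ and slope $A\geq A_0(M)$, and let $1\leq r\leq\infty$.
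\begin{enumerate}
\item[\emph{(i)}]
There are infinitely many linearly independent functions in $C[0,1]$ orthogonal to all $f(nx)$, $n\in\N$. The closed linear span of these dilates in $L^r(0,1)$ has infinite codimension and contains none of the functions $\sin(m\pi x)$, $m\in\N$.
\item[\emph{(ii)}]
The same holds for the system formed by the constant~$1$ and the functions $f(nx+\frac12)$, $n\in\N$, with $\cos(m\pi x)$ in place of $\sin(m\pi x)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\chi$ be given by Theorem~\ref{thm.main}. Integration against the continuous function $g_\chi$ is a bounded functional on $L^r(0,1)$. By \eqref{pairing} it vanishes on every $f_n$, whereas its value on $\sin(m\pi x)$ is $\chi(m)/2\neq0$.

The number $\Lambda_f(\chi)$ does not depend on $\chi(2)$. We may therefore replace $\chi(2)$ by any $\xi$ with $|\xi|<1$ and obtain another annihilating function, in which $\sin(2^k\pi x)$ has the coefficient $\xi^k$. The sequences $(\xi^k)_{k\geq0}$ with distinct $\xi$ are linearly independent. This proves~(i).

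For (ii), let $\varepsilon$ be the character with $\varepsilon(2)=1$ and $\varepsilon(j)=(-1)^{(j-1)/2}$ for odd~$j$. Then
\[
  f(nx+\tfrac12)=\sum_{j\text{ odd}}a_j\,\varepsilon(j)\cos(jn\pi x).
\]
The continuous function $\sum_{k\geq1}\varepsilon(k)\chi(k)\cos(k\pi x)$ has mean zero, and its integral against $f(nx+\frac12)$ equals $\frac12\varepsilon(n)\chi(n)\Lambda_f(\chi)=0$. The rest of the argument is unchanged.
\end{proof}

%----------------------%
\section{Applications to nonlinear eigenvalue problems}\label{sec.cases}
%----------------------%

In all our examples the relative width is at most~$1$. We denote by $\Pi:=A_0(1)$ the corresponding absolute constant.

\subsection{Reduction to a first-order equation}

\begin{lemma}\label{lem.reduction}
Let $\varphi$ be continuous and non-increasing on $[0,1]$, with $\varphi(0)=1$ and $\varphi(t)\geq1-t$. Suppose that $F(y):=\int_0^y\dd t/\varphi(t)$ is finite at $y=1$, and put $A:=2F(1)$. Then the function $f(x):=F^{-1}(Ax)$, $0\leq x\leq\frac12$, extends to a profile with slope~$A$ and $W(f)\leq1$.
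\end{lemma}

\begin{proof}
On $[0,\frac12]$ the function $f$ increases from $0$ to~$1$, and $f'=A\,\varphi(f)$ is non-negative and non-increasing, with $f'(0+)=A$. Its extension by the two symmetries is thus a profile with slope~$A$. The substitution $y=f(x)$ and Fubini's theorem give
\[
  W(f)=\int_0^1\frac{1-y}{\varphi(y)}\,\dd y\leq1 .\qedhere
\]
\end{proof}

\subsection{The $p$-Laplacian and the $(p,q)$-Laplacian}

We can now answer the question posed in the Introduction.

\begin{theorem}\label{thm.pq}
Let $p,q>1$ satisfy $\pi_{p,q}\geq\Pi$, which is the case whenever
\[
  \frac{p}{q\,(p-1)}\geq\frac\Pi2\,.
\]
Then the closed linear span of the Dirichlet eigenfunctions of \eqref{problem.pq} has infinite codimension in $L^r(0,1)$ for every $1\leq r\leq\infty$, and it contains none of the functions $\sin(m\pi x)$, $m\in\N$. The same holds for the Neumann eigenfunctions, with cosines in place of sines.

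In particular, for
\[
  1<p\leq p_0:=1+\frac2\Pi
\]
the eigenfunctions \eqref{eigenfunctions} of the $p$-Laplacian are incomplete in every $L^r(0,1)$. Hence they are neither a Riesz basis nor a Schauder basis in any order.
\end{theorem}

\begin{proof}
The function $\varphi(t)=(1-t^q)^{1/p}$ is decreasing and satisfies $\varphi(t)\geq1-t^q\geq1-t$. By \eqref{Fpq} and Lemma~\ref{lem.reduction}, $f(x)=\sin_{p,q}(\pi_{p,q}x)$ is a profile with slope $\pi_{p,q}$ and $W(f)\leq1$. So Corollary~\ref{cor.main} applies as soon as $\pi_{p,q}\geq\Pi$. Since $1-t^q\leq q(1-t)$, we have
\[
  \pi_{p,q}\geq2q^{-1/p}\int_0^1(1-t)^{-1/p}\,\dd t\geq\frac{2p}{q\,(p-1)}\,.
\]
For $q=p$ the right-hand side equals $2/(p-1)$.
\end{proof}

\begin{remark}
The affirmative results of \cite{BBCDG,BE,EGL} are governed by the same parameter. Let us recall their argument in our notation. By Lemma~\ref{lem.green} and the inequality $\sin(\pi y)\geq2y$ on $[0,\frac12]$, every profile satisfies
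\[
  a_1\geq\frac8{\pi^2}\,,\qquad
  \sum_{j\geq3}|a_j|\leq\frac{4A}{\pi^2}\Big(\frac{\pi^2}8-1\Big).
\]
If $A<16/(\pi^2-8)$, the operator \eqref{T.def} is therefore invertible by a Neumann series. Thus, uniformly in $p$ and~$q$, the Dirichlet eigenfunctions of \eqref{problem.pq} form a Riesz basis when $\pi_{p,q}<16/(\pi^2-8)$, and they are incomplete when $\pi_{p,q}\geq\Pi$.
\end{remark}

\subsection{Jacobi elliptic functions}

Let $\sn(\cdot,k)$ be the elliptic sine of modulus $k\in(0,1)$ and let $\mathbf K(k)$ be its quarter period. Suitable multiples of the functions
\begin{equation}\label{jacobi}
  \sn\big(2\mathbf K(k)\,nx,\,k\big),\qquad n\in\N,
\end{equation}
are Dirichlet eigenfunctions of the cubic equation $-\psi''+\psi^3=\lambda\psi$. Expansions in Jacobi elliptic functions were studied by Craven \cite{Craven}.

\begin{corollary}
If $2\mathbf K(k)\geq\Pi$, and hence for all $k$ close enough to~$1$, the closed linear span of the functions \eqref{jacobi} has infinite codimension in every $L^r(0,1)$.
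\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem.reduction} and Corollary~\ref{cor.main} with
\[
  \varphi(t)=\sqrt{(1-t^2)(1-k^2t^2)}\geq1-t^2\geq1-t .
\]
The slope is $2\mathbf K(k)$, which tends to infinity as $k\to1$.
\end{proof}

%----------------------%
\section{Perturbations of the profile}\label{sec.pert}
%----------------------%

The incompleteness does not depend on exact concavity. It persists under perturbations which are only logarithmically small in the slope.

\begin{theorem}
For every $M>0$ there is $\eta>0$ with the following property. Let $f$ be a profile with $W(f)\leq M$ and slope $A\geq A_0(M)$, and let
\[
  \tilde f(x)=f(x)+\sum_{j\text{ odd}}d_j\sin(j\pi x),
  \qquad
  \sum_{j\text{ odd}}|d_j|\leq\frac{\eta}{\sqrt{\log A}}\,,
\]
with complex coefficients~$d_j$. Then the conclusions of Theorem~\ref{thm.main} and Corollary~\ref{cor.main} hold for~$\tilde f$.
\end{theorem}

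\begin{proof}
Take $\eta$ from \eqref{circle}. Since $L\leq\log A$, we have
\[
  |\Lambda_{\tilde f}(\chi)-\Lambda_f(\chi)|\leq\eta L^{-1/2}
\]
for every character~$\chi$. By \eqref{circle} and Rouch\'e's theorem, the function $z\mapsto\Lambda_{\tilde f}(\chi_{\kappa(z)})$ has a zero in the unit disc and none on the unit circle. The passage to a finite character and the proof of Corollary~\ref{cor.main} use only this fact and the summability of the sine coefficients. (For a complex $\tilde f$, one takes the complex conjugates of the annihilating functions to obtain orthogonality.)
\end{proof}

%----------------------%
\section{Conclusions}\label{Sec.end}\label{sec.end}
%----------------------%

We have shown that the eigenfunctions of the one-dimensional $p$-Laplacian fail to be complete, and so fail to be a basis, for all $p$ in a right neighbourhood of~$1$. The cause is a single thin boundary layer in the first eigenfunction, which damps the Fourier coefficients of the square wave beyond one scale. The coefficients of the square wave are multiplicative and its dilates are complete. After the damping, the adjoint of the transformation \eqref{T.def} acquires an infinite-dimensional kernel.

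The argument is asymptotic and we have not computed the constant~$\Pi$. The exponents between $p_0$ and the thresholds of \cite{BL,BM} therefore remain undecided. It would be interesting to find the largest $p$ at which the Riesz basis property fails, and to know whether the exponents for which the eigenfunctions are incomplete form an interval. In view of \eqref{pairing} and \cite{HLS}, these problems lead to the zeros of $\Lambda_f$ on the set of all characters, which can be approached numerically through~\eqref{closed}.

Our proof uses the fact that all eigenfunctions are dilates of the first one. This structure is absent in general domains of higher dimension, where the method gives no information on completeness.

{\small
\begin{thebibliography}{99}

\bibitem{BBCDG}
P.~Binding, L.~Boulton, J.~\v Cepi\v cka, P.~Dr\'abek and P.~Girg,
Basis properties of eigenfunctions of the $p$-Laplacian,
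\emph{Proc. Amer. Math. Soc.} 134 (2006), 3487--3494.

\bibitem{BL}
L.~Boulton and G.~J.~Lord,
Basis properties of the $p,q$-sine functions,
\emph{Proc. R. Soc. A} 471 (2015), 20140642.

\bibitem{BM}
L.~Boulton and H.~Melkonian,
A multi-term basis criterion for families of dilated periodic functions,
\emph{Z. Anal. Anwend.} 38 (2019), 107--124.

\bibitem{BE}
P.~J.~Bushell and D.~E.~Edmunds,
Remarks on generalized trigonometric functions,
\emph{Rocky Mountain J. Math.} 42 (2012), 25--57.

\bibitem{Craven}
B.~D.~Craven,
Stone's theorem and completeness of orthogonal systems,
\emph{J. Austral. Math. Soc.} 12 (1971), 211--223.

\bibitem{DM}
P.~Dr\'abek and R.~Man\'asevich,
On the closed solution to some nonhomogeneous eigenvalue problems with $p$-Laplacian,
\emph{Differential Integral Equations} 12 (1999), 773--788.

\bibitem{EGL}
D.~E.~Edmunds, P.~Gurka and J.~Lang,
Properties of generalized trigonometric functions,
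\emph{J. Approx. Theory} 164 (2012), 47--56.

\bibitem{HLS}
H.~Hedenmalm, P.~Lindqvist and K.~Seip,
A Hilbert space of Dirichlet series and systems of dilated functions in $L^2(0,1)$,
\emph{Duke Math. J.} 86 (1997), 1--37.

\bibitem{K08}
D.~Krej\v ci\v r\'ik,
Calculation of the metric in the Hilbert space of a $\mathcal{PT}$-symmetric model via the spectral theorem,
\emph{J. Phys. A} 41 (2008), 244012.

\bibitem{KSZ}
D.~Krej\v ci\v r\'ik, P.~Siegl and J.~\v Zelezn\'y,
On the similarity of Sturm--Liouville operators with non-Hermitian boundary conditions to self-adjoint and normal operators,
\emph{Complex Anal. Oper. Theory} 8 (2014), 255--281.

\bibitem{LE}
J.~Lang and D.~E.~Edmunds,
\emph{Eigenvalues, Embeddings and Generalised Trigonometric Functions},
Lecture Notes in Mathematics 2016, Springer, 2011.

\bibitem{Montgomery}
H.~L.~Montgomery,
Zeros of approximations to the zeta function,
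in \emph{Studies in Pure Mathematics: To the Memory of Paul Tur\'an},
Birkh\"auser, 1983, 497--506.

\bibitem{MV}
H.~L.~Montgomery and R.~C.~Vaughan,
\emph{Multiplicative Number Theory I. Classical Theory},
Cambridge University Press, 2007.

\bibitem{Wintner}
A.~Wintner,
Diophantine approximations and Hilbert's space,
\emph{Amer. J. Math.} 66 (1944), 564--578.

\end{thebibliography}
}

\end{document}
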